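\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the infinite divisibility of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a L\'evy process $\xi$ drifts to $+\infty$ and has no positive jumps, then $\int_0^\infty e^{-\xi_{s-}}\,d\eta_s$ is known to be selfdecomposable for every independent L\'evy process $\eta$. We prove the converse. Further, we show that infinite divisibility for every $\eta$ already rules out positive jumps, unless $\xi$ is a driftless process of Blumenthal--Getoor index zero, a class which contains counterexamples. Here $\eta$ may be vector-valued. Real-valued $\eta$ suffice when $\xi$ has a Gaussian part, index greater than one, or finite variation and non-zero drift. We also show that the set of laws of its exponential functionals determines $\xi$ up to a linear change of time.
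\end{abstract}

\section{Introduction}

Let $\xi=(\xi_t)_{t\geq0}$ be a real-valued L\'evy process drifting to $+\infty$, and let $\eta$ be an $\bR^d$-valued L\'evy process independent of $\xi$. The \emph{exponential functional} of the pair is
\[
V_{\xi,\eta}:=\int_0^\infty e^{-\xi_{s-}}\,d\eta_s ,
\]
whenever this integral converges almost surely. The condition $E\log^+|\eta_1|<\infty$ is sufficient for convergence \cite{EM}. The law of $V_{\xi,\eta}$ is the stationary law of the generalized Ornstein--Uhlenbeck process driven by $\xi$ and $\eta$ \cite{LM}; see \cite{BY,MS} for surveys. For $d=1$ we adopt the notation of Behme, Lindner and Maejima \cite{BLM16}. Thus $\Phi_\xi$ is the mapping $\law(\eta_1)\mapsto\law(V_{\xi,\eta})$, its range is $R_\xi$, and $R_\xi^+$ consists of the laws in $R_\xi$ which live on $[0,\infty)$.

For $\xi_t=t$ the range is the class of selfdecomposable laws \cite{JV,Wolfe}. One inclusion survives for many random $\xi$, by the following well-known argument (cf.\ \cite{BLM08,KMS}).

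\begin{example}\label{ex-sn}
Suppose that $\xi$ has no positive jumps, and let $\tau$ be its first passage time above $a>0$. Then $\xi_\tau=a$, so that
\[
V_{\xi,\eta}=\int_0^{\tau}e^{-\xi_{s-}}\,d\eta_s+e^{-a}V',
\]
where $V'$ is a copy of $V_{\xi,\eta}$ independent of the first summand. Hence $V_{\xi,\eta}$ is selfdecomposable, and in particular infinitely divisible, whatever $\eta$ is.
\end{example}

For processes with positive jumps the known results concern special cases. Samorodnitsky observed that infinite divisibility fails if $\xi$ is a Poisson process with positive drift and $\eta_t=t$, because the functional is then bounded (cf.\ \cite[p.~408]{KLM}). On the other hand, a Poisson process $\xi$ without drift produces only infinitely divisible laws \cite{KMS}. Lindner and Sato \cite{LS} asked for the condition under which an exponential functional is infinitely divisible, and found it for pairs of possibly dependent Poisson processes. For conditions which place the law in Thorin's class see \cite{Behme,Kloster}. The ranges themselves are studied in \cite{BL,BLM16,Behme}, where certain families of processes without positive jumps are shown to have nested ranges.

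In this paper we determine, outside a narrow class, the processes $\xi$ all of whose exponential functionals are infinitely divisible: they are the processes of Example~\ref{ex-sn}. No assumption is made on the size, the rate or the regularity of the positive jumps.

Section~\ref{S2} treats inclusions between ranges. We show that $R_\xi$ determines $\xi$ up to a linear change of time (Theorem~\ref{thm-rigid}), and that $R_\xi$ consists of selfdecomposable laws if and only if $\xi$ has no positive jumps (Theorem~\ref{thm-sd}). These two results hold without exception. Section~\ref{S3} contains the key step. It shows that, in the presence of positive jumps, infinite divisibility imposes sign conditions on the occupation measure of every small-time limit of $\xi$. In Section~\ref{S4} we show that these conditions fail, and obtain our main results. If $\xi$ has a Gaussian part, Blumenthal--Getoor index greater than one, or finite variation and non-zero drift, then $R_\xi$ consists of infinitely divisible laws if and only if $\xi$ has no positive jumps (Theorem~\ref{thm-one}). When vector-valued $\eta$ are admitted, the same equivalence holds for every $\xi$ except the driftless processes of index zero (Theorem~\ref{thm-all}). Some exception is necessary (Example~\ref{ex-cp}), and we do not classify the processes inside the exceptional class.

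The characteristic exponent of a L\'evy process $X$ is defined by $Ee^{i\langle u,X_t\rangle}=e^{t\Psi_X(u)}$. Its L\'evy measure is $\nu_X$, its generator is $\cA_X$ and, for real-valued $X$, its Gaussian variance is $\sigma_X^2$. The word ``drift'' is used as a noun only for processes of finite variation. Our general reference is \cite{Sato}. Conditioning on $\xi$ gives
\begin{equation}\label{eq-cf}
Ee^{i\langle u,V_{\xi,\eta}\rangle}=E\exp\Big(\int_0^\infty\Psi_\eta(ue^{-\xi_t})\,dt\Big),
\end{equation}
and the analogous formula for Laplace transforms if $\eta$ is a subordinator. We write $P^\xi_t=\law(\xi_t)$, and $U_\xi=\int_0^\infty P_t^\xi\,dt$ for the potential measure. Since $\xi$ drifts to $+\infty$, the strong Markov property gives
\begin{equation}\label{eq-U}
U_\xi([x,x+1])\leq U_\xi([-1,1])\,P\Big(\inf_{t\geq0}\xi_t\leq x+1\Big).
\end{equation}
So the left-hand side is bounded in $x$ and tends to $0$ as $x\to-\infty$. The Fourier transform of a density or measure $w$ is $\widehat w(u)=\int e^{i\langle u,z\rangle}w(dz)$. The letter $C$ denotes finite constants whose value may change from line to line.

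\section{Inclusions between ranges and selfdecomposability}\label{S2}

In this section $d=1$, and $\xi$, $\xi'$ are L\'evy processes drifting to $+\infty$. Let $\mu_\varepsilon\in R_\xi^+$ be the law of $V_{\xi,\eta}$ when $\eta$ is a Poisson process of rate $\varepsilon$. To first order in $\varepsilon$ this law is an image of $U_\xi$, which allows us to translate inclusions between ranges into potential theory.

\begin{lemma}\label{lem-exc}
If $\mu_\varepsilon\in R_{\xi'}$ for a sequence of rates $\varepsilon\downarrow0$, then
\[
P_t^{\xi'}*U_\xi\leq U_\xi\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the image of $U_\xi$ under $x\mapsto e^{-x}$. The Laplace transform of $\mu_\varepsilon$ at $u>0$ is $Ee^{-\varepsilon S(u)}$, where $S(u)=\int_0^\infty(1-\exp(-ue^{-\xi_t}))\,dt<\infty$. Hence $\mu_\varepsilon$ converges weakly to $\delta_0$. Differentiation in $u$ and monotone convergence give
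\[
\frac1\varepsilon\int ze^{-uz}\mu_\varepsilon(dz)=E\big[S'(u)e^{-\varepsilon S(u)}\big]\longrightarrow\int ze^{-uz}\,\Pi(dz),
\]
and the limit is finite by \eqref{eq-U}. By the continuity theorem for Laplace transforms, $\varepsilon^{-1}\mu_\varepsilon\to\Pi$ vaguely on $(0,\infty)$.

Now let $\mu_\varepsilon=\law(V_{\xi',\eta^\varepsilon})$, with all $\eta^\varepsilon$ and $\xi'$ defined on one probability space. By \cite[Corollary 1]{BLM16}, an exponential functional is non-negative only if its integrator is a subordinator. Therefore
\[
0\leq W_\varepsilon:=\int_0^te^{-\xi'_{s-}}\,d\eta^\varepsilon_s\leq V_{\xi',\eta^\varepsilon},
\]
and $W_\varepsilon\to0$ almost surely along a subsequence. For continuous $f\geq0$ with compact support in $(0,\infty)$, the Markov property gives
\[
\frac1\varepsilon\int f\,d\mu_\varepsilon=E\Big[\frac1\varepsilon\int f\big(W_\varepsilon+e^{-\xi'_t}z\big)\,\mu_\varepsilon(dz)\Big].
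\]
Fatou's lemma yields $\int f\,d\Pi\geq E\int f(e^{-\xi'_t}z)\,\Pi(dz)$, which is the claim.
\end{proof}

\begin{theorem}\label{thm-rigid}
\begin{enumerate}
\item[(i)] If $R_\xi^+\subset R_{\xi'}^+$, then $U_\xi=m*U_{\xi'}$ for some measure $m\geq0$.
\item[(ii)] We have $R_\xi=R_{\xi'}$ if and only if $R_\xi^+=R_{\xi'}^+$, and this holds if and only if $(\xi'_t)_{t\geq0}$ has the law of $(\xi_{ct})_{t\geq0}$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use the Riesz decomposition for transient convolution semigroups \cite[\S16]{BF}: if a Radon measure $U$ satisfies $P_t^{\xi'}*U\leq U$ for all $t$, and $P_t^{\xi'}*U\to0$ vaguely as $t\to\infty$, then $U=m*U_{\xi'}$ for a unique Radon measure $m$. For $U=U_\xi$ the first condition is Lemma~\ref{lem-exc}. The second follows from \eqref{eq-U}, because $(P_t^{\xi'}*U_\xi)(K)=E\,U_\xi(K-\xi_t')$ and $\xi'_t\to+\infty$.

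(ii) A linear change of time in $\xi$ can be absorbed into $\eta$, so it leaves the range unchanged. Clearly $R_\xi=R_{\xi'}$ implies $R_\xi^+=R_{\xi'}^+$. Assume the latter. By (i), $U_\xi=m*U_{\xi'}$ and $U_{\xi'}=m'*U_\xi$. Uniqueness in the Riesz decomposition gives $m*m'=\delta_0$, so $m=c\delta_a$ for some $c>0$ and $a\in\bR$.

Convolve $U_\xi=c\delta_a*U_{\xi'}$ with $(\delta_0-P_t^\xi)*(\delta_0-P_t^{\xi'})$, and use $(\delta_0-P_t^\xi)*U_\xi=\int_0^tP_s^\xi\,ds$ together with the same identity for $\xi'$. Taking Fourier transforms, dividing by $t^2$ and letting $t\downarrow0$, we obtain
\[
\Psi_{\xi'}(u)=c\,e^{iau}\,\Psi_\xi(u),\qquad u\in\bR .
\]
Equivalently, $\cA_{\xi'}f(0)=c\,\cA_\xi f(a)$ for all $f\in C_c^\infty(\bR)$.

Suppose that $a\neq0$. Choose $f\geq0$ which vanishes near $a$, has a strict global maximum at $0$, and satisfies $f''(0)<0$. Then $\cA_\xi f(a)\geq0$, whereas $\cA_{\xi'}f(0)<0$ unless $\xi'$ is deterministic. So $\xi'_t=bt$ with $b>0$. But then $\operatorname{Re}\Psi_\xi(u)=c^{-1}bu\sin(au)$ takes positive values, which is impossible. Hence $a=0$ and $\Psi_{\xi'}=c\Psi_\xi$.
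\end{proof}

\begin{remark}
For $\xi_t=\sigma B_t+at$, with $B$ a standard Brownian motion and $a,\sigma>0$, the density of $U_\xi$ is $a^{-1}\min\{1,e^{2ax/\sigma^2}\}$. Comparing left tails in (i), we see that $R_\xi^+\subset R_{\xi'}^+$ for two such processes only if $a/\sigma^2\leq a'/\sigma'^2$. This is the converse of the inclusion in \cite[Theorem 5]{BLM16}. (In the arXiv version of that theorem the parameter is printed as $a/\sqrt\sigma$; Brownian scaling gives $a/\sigma^2$.)
\end{remark}

The choice $\xi'_t=t$ leads to the converse of Example~\ref{ex-sn}.

\begin{theorem}\label{thm-sd}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ has no positive jumps.
\item[(ii)] Every law in $R_\xi$ is selfdecomposable.
\item[(iii)] $\mu_\varepsilon$ is selfdecomposable for a sequence of rates $\varepsilon\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs proof. Lemma~\ref{lem-exc} with $\xi'_t=t$ gives $\delta_t*U_\xi\leq U_\xi$ for all $t>0$. Hence $U_\xi$ has a non-decreasing density $v$, which by \eqref{eq-U} is bounded and tends to $0$ at $-\infty$. Let $\tau$ be the first passage time of $\xi$ above $a>0$. As $\xi_\tau\geq a$, every bounded Borel set $K\subset(a,\infty)$ satisfies
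\[
U_\xi(K)=E\,U_\xi(K-\xi_\tau)\leq U_\xi(K-a)\leq U_\xi(K).
\]
So $v$ equals a constant $c>0$ on $(0,\infty)$, and $x_0:=\inf\{x:v(x)=c\}$ is finite.

Let $f\in C_c^\infty(\bR)$ be non-negative with support in $(x_0,\infty)\setminus\{0\}$. The function $\cA_\xi f$ is Lebesgue integrable with integral $0$, and Dynkin's formula gives $\int\cA_\xi f\,dU_\xi=-f(0)=0$. Therefore
\[
0=\int_\bR(c-v(x))\,\cA_\xi f(x)\,dx=\int_{-\infty}^{x_0}(c-v(x))\int_\bR f(x+y)\,\nu_\xi(dy)\,dx .
\]
If the support of $\nu_\xi$ contained a point $y>0$, we could choose $f$ positive somewhere in $(x_0,x_0+y)$. Since $v<c$ on $(-\infty,x_0)$, the right-hand side would then be positive.
\end{proof}

\section{A necessary condition for infinite divisibility}\label{S3}

The first-order term used in Section~\ref{S2} is always non-negative, so it cannot detect a failure of infinite divisibility. Terms of higher order can, but in general they are hidden by those of lower order. In this section we isolate them by passing to small scales.

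A L\'evy process $X$ which is not identically zero is called a \emph{small-time limit} of $\xi$ if there are $\theta_j\to\infty$ and $\lambda_j\to\infty$ such that $\theta_j\xi_{1/\lambda_j}$ converges in distribution to $X_1$. Then the finite-dimensional distributions of $(\theta_j\xi_{t/\lambda_j})_{t\geq0}$ converge to those of $X$, and $\Psi_\xi(\theta_js)/\lambda_j\to\Psi_X(s)$. Since $\Psi_X\not\equiv0$ and $|\Psi_\xi(u)|\leq C(1+u^2)$, we have $\lambda_j=O(\theta_j^2)$.

Let $T$ be a standard exponential variable independent of $X$, and put
\[
\ell(f):=\int_0^Tf(X_t)\,dt
\]
for bounded measurable $f:\bR\to\mathbb C$. With $\pi$ running through the permutations of $\{1,\dots,m\}$,
\begin{equation}\label{eq-mom}
E\prod_{k=1}^m\ell(f_k)=\sum_\pi\int_{0<t_1<\dots<t_m}e^{-t_m}\,E\prod_{l=1}^mf_{\pi(l)}(X_{t_l})\,dt_1\cdots dt_m .
\end{equation}
We write $\cum(Y_1,\dots,Y_n)$ for the joint cumulant, which is multilinear and is a polynomial in the mixed moments. The \emph{cumulant measure} $\kappa_n$ of $X$ is the finite signed measure on $\bR^n$ determined by
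\[
\int f_1(x_1)\cdots f_n(x_n)\,\kappa_n(dx)=\cum\big(\ell(f_1),\dots,\ell(f_n)\big).
\]
Such measures are a standard tool for random measures, and they are non-negative for infinitely divisible ones (cf.\ \cite{DVJ}).

We first prepare a change of measure of Feynman--Kac type. Fix $d\in\bN$ and a real, even function $\varphi\in C_c^\infty(\bR^d)$ with support in $\{|u|\leq1/2\}$ and $\int\varphi^2=1$. Put $g:=1-\varphi*\varphi$. Then $1-g$ is the characteristic function of a symmetric Schwartz density. The function $g$ equals $1$ for $|u|\geq1$, is comparable to $\min\{|u|^2,1\}$, and satisfies $|\langle u,\nabla g(u)\rangle|\leq Cg(u)$. For $\lambda\geq2$ and $u\in\bR^d$ define
\[
A_t^u:=\lambda\int_0^tg(ue^{-\xi_r})\,dr,\qquad h(u):=Ee^{-A^u_\infty},\qquad dP^u:=\frac{e^{-A^u_\infty}}{h(u)}\,dP,
\]
and
\[
M(u):=1+\log^2(\lambda+|u|).
\]
The following lemma is the only place in this section where positive jumps enter.

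\begin{lemma}\label{lem-tilt}
Suppose that $\nu_\xi((0,\infty))>0$. Then, with constants independent of $\lambda$ and $u$,
\begin{align}
0\leq-\log h(u)&\leq CM(u),\label{eq-h}\\
E^u\big[(A_\infty^u)^m\big]&\leq C_mM(u)^m,\qquad m\in\bN,\label{eq-A}\\
|\log h(ue^{-x})-\log h(u)|&\leq C|x|M(u),\qquad|x|\leq1.\label{eq-lip}
\end{align}
\end{lemma}

\begin{proof}
Choose $y>0$ with $c:=\nu_\xi((y,\infty))>0$. Write $\xi$ as the independent sum of its jumps larger than $y$ and a remainder $\widetilde\xi$, and choose $K$ with $P(\inf_{t\leq1}\widetilde\xi_t\geq-K)\geq1/2$. Let $k=\lceil2y^{-1}\log(\lambda+|u|)\rceil$. Consider the event that $\widetilde\xi_{1/\lambda}\geq-K$ and exactly $k$ jumps larger than $y$ occur by time $1/\lambda$. Its probability is at least
\[
\tfrac12e^{-c}(c/\lambda)^k/k!\geq e^{-CM(u)} .
\]
On this event $\lambda|u|^2e^{-2\xi_{1/\lambda}}\leq e^{2K}$, so that
\[
A_\infty^u\leq1+C\int_0^\infty e^{-2(\xi_{t+1/\lambda}-\xi_{1/\lambda})}\,dt .
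\]
The last integral is finite and independent of the event, and its law does not depend on $\lambda$ or $u$. This proves \eqref{eq-h}.

Consequently $P^u(A^u_\infty>t)\leq e^{CM(u)-t}$, which gives \eqref{eq-A}. Finally, the bound on $\langle u,\nabla g(u)\rangle$ shows that the derivative of $x\mapsto\log h(ue^{-x})$ is at most $CE^{u'}[A^{u'}_\infty]$ in modulus, where $u'=ue^{-x}$. Hence \eqref{eq-lip} follows from \eqref{eq-A}.
\end{proof}

Estimate \eqref{eq-lip} says that $h$ is practically constant on the scale $1/\theta_j$. As we shall see, this makes $\xi$ look, under $P^u$ and near its starting point, like a rescaled copy of $X$ killed at an independent exponential time.

\begin{theorem}\label{thm-key}
Let $\xi$ drift to $+\infty$ with $\nu_\xi((0,\infty))>0$, and let $d\in\bN$. Suppose that $V_{\xi,\eta}$ is infinitely divisible for every symmetric compound Poisson process $\eta$ in $\bR^d$ with finite second moment. Let $X$ be a small-time limit of $\xi$. Then, for all $n\in\bN$ and $J_1,\dots,J_n\in\bR^d$, the image of $\kappa_n$ under
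\[
(x_1,\dots,x_n)\mapsto x_1J_1+\dots+x_nJ_n
\]
is a non-negative measure.
\end{theorem}

\begin{proof}
We write $\theta=\theta_j$, $\lambda=\lambda_j$ and $\varepsilon=\theta^{-1/(2n)}$, and take $j$ large. Fix Schwartz probability densities $w_1,\dots,w_n$ on $\bR^d$ whose Fourier transforms vanish outside a ball $\{|u|\leq r_0\}$. Let $E_w$ denote integration of $z=(z_1,\dots,z_n)$ against $w_1(z_1)\cdots w_n(z_n)\,dz$, and put
\[
\bar z=z_1+\dots+z_n,\qquad N=1+|z_1|^2+\dots+|z_n|^2 .
\]
Fix also a non-negative $b\in C_c^\infty(\bR^d)$, and write $b(x)=\int e^{i\langle s,x\rangle}\check b(s)\,ds$. Constants may depend on $\xi,X,n,d,b$ and the $w_k$, but not on $j$, $u$ or $z$.

\medskip\noindent\emph{Step 1: the integrator.}
For given $z$, let $\eta$ be the symmetric compound Poisson process with
\[
\Psi_\eta(u)=-\lambda g(u)-\varepsilon\lambda\sum_{k=1}^n\big(1-\cos\langle u,z_k\rangle\big).
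\]
By \eqref{eq-cf}, the characteristic function $\phi_z$ of $V_{\xi,\eta}$ is positive, and
\[
\log\phi_z(u)=\log h(u)+\log E^ue^{-\varepsilon Y},
\]
where $Y=Y_1+\dots+Y_n$ and
\[
Y_k=\lambda\int_0^\infty\big(1-\cos\langle ue^{-\xi_t},z_k\rangle\big)\,dt .
\]
We have $0\leq Y\leq CNA_\infty^u$. So Lemma~\ref{lem-tilt} and Jensen's inequality give
\begin{equation}\label{eq-crude}
|\log\phi_z(u)|\leq CNM(u).
\end{equation}
With $\cum^u$ denoting cumulants under $P^u$, we also have
\begin{equation}\label{eq-taylor}
\log E^ue^{-\varepsilon Y}=\sum_{m=1}^n\frac{(-\varepsilon)^m}{m!}\cum^u(\underbrace{Y,\dots,Y}_{m})+O\big((\varepsilon NM(u))^{n+1}\big).
\end{equation}
Indeed, if $\varepsilon NM(u)$ is below a small constant, this follows from Taylor's formula for $e^{-y}$ on $[0,\infty)$ and for the logarithm, together with \eqref{eq-A}. Otherwise each term in \eqref{eq-taylor} is itself $O((\varepsilon NM(u))^{n+1})$.

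\medskip\noindent\emph{Step 2: testing the L\'evy measure near $\bar z$.}
By assumption, $\log\phi_z$ is the characteristic exponent of a L\'evy process. Its generator, applied to $B(x)=b(\theta(x-\bar z))$ and evaluated at $0$, equals
\[
I(z):=\int\check b(s)\,e^{-i\theta\langle s,\bar z\rangle}\log\phi_z(\theta s)\,ds .
\]
If $0$ is not in the support of $B$, then $I(z)$ is the integral of $B$ against the L\'evy measure, so $I(z)\geq0$. This is the case unless $|\bar z|\leq C/\theta$. Since $(1+|z_1|^2)w_1(z_1)$ is bounded, $E_w[N;\,|\bar z|\leq C/\theta]\leq C\theta^{-d}$. Moreover, \eqref{eq-crude} and $\lambda=O(\theta^2)$ give $|I(z)|\leq CN\log^2\theta$ for all $z$. As $\varepsilon^n=\theta^{-1/2}$, we conclude that
\begin{equation}\label{eq-pos}
\liminf_{j\to\infty}\varepsilon^{-n}E_wI(z)\geq0 .
\end{equation}

\medskip\noindent\emph{Step 3: the lower-order terms cancel.}
We have $E_wI(z)=\int\check b(s)D(\theta s)\,ds$, where
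\[
D(u):=E_w\big[e^{-i\langle u,\bar z\rangle}\log\phi_z(u)\big].
\]
By \eqref{eq-crude}, the region $|\theta s|\leq\theta^{1/4}$ contributes $O(\theta^{-3/4}\log^2\theta)=o(\varepsilon^n)$.

Let $|u|>\theta^{1/4}>r_0$. Expand the cumulants in \eqref{eq-taylor} by multilinearity, noting that $P^u$ does not depend on $z$ and that $Y_k$ depends on $z$ only through $z_k$. A term which does not involve some $z_k$ contributes nothing to $D(u)$, because $\widehat w_k(-u)=0$. This removes $\log h(u)$ and every term of the sum except $(-\varepsilon)^n\cum^u(Y_1,\dots,Y_n)$. Further, $\widehat w_k(-u(1+e^{-x}))=0$ for all $x\in\bR$, so that
\[
\int e^{-i\langle u,z_k\rangle}\big(1-\cos\langle ue^{-x},z_k\rangle\big)w_k(z_k)\,dz_k=-\tfrac12\,\widehat w_k\big(u(e^{-x}-1)\big).
\]
By Fubini's theorem and multilinearity,
\begin{equation}\label{eq-D}
D(u)=(\varepsilon/2)^n\cum^u(Z_1^u,\dots,Z_n^u)+O\big((\varepsilon M(u))^{n+1}\big),
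\end{equation}
where
\[
Z_k^u:=\lambda\int_0^\infty\widehat w_k\big(u(e^{-\xi_t}-1)\big)\,dt .
\]
The error term in \eqref{eq-D} contributes $O(\varepsilon^{n+1}\log^{2n+2}\theta)=o(\varepsilon^n)$ to $E_wI(z)$.

\medskip\noindent\emph{Step 4: the limit.}
Still let $|u|>\theta^{1/4}$. The integrand of $Z_k^u$ vanishes unless $|\xi_t|\leq2r_0/|u|$. At such times $g(ue^{-\xi_t})=1$, and \eqref{eq-lip} gives
\begin{equation}\label{eq-ratio}
h(ue^{-\xi_t})/h(u)=1+O\big(M(u)/|u|\big)=1+o(1),
\end{equation}
uniformly in $u$. Consider a mixed moment of $m\leq n$ distinct variables $Z^u_k$, say the first $m$. By the Markov property at the last of the $m$ times,
\begin{multline}\label{eq-mixed}
E^u\prod_{k=1}^mZ_k^u=\sum_\pi E\int_{0<t_1<\dots<t_m}\prod_{l=1}^m\widehat w_{\pi(l)}\big(u(e^{-\xi_{t_l}}-1)\big)\\
\times e^{-A^u_{t_m}}\,\frac{h(ue^{-\xi_{t_m}})}{h(u)}\,\lambda^m\,dt_1\cdots dt_m .
\end{multline}
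Since $\lambda|\widehat w_k(u(e^{-\xi_t}-1))|\,dt\leq dA_t^u$, for every $L\geq0$ the part of \eqref{eq-mixed} with $t_m>L/\lambda$ is at most
\begin{equation}\label{eq-tail}
2\,m!\;E\int_{A^u_{L/\lambda}}^\infty\frac{a^{m-1}}{(m-1)!}\,e^{-a}\,da
\end{equation}
in modulus. Taking $L=0$, we see that these moments, and hence the cumulant in \eqref{eq-D}, are bounded uniformly in $j$ and $u$.

Now fix $s\neq0$ and $L>0$, and let $u=\theta s$. With probability tending to one, $|\xi_t|\leq1$ for all $t\leq L/\lambda$, and then $A^u_{t/\lambda}=t$ for all $t\leq L$. Thus the limit superior of \eqref{eq-tail} as $j\to\infty$ tends to $0$ as $L\to\infty$. Also, the finite-dimensional distributions of $u(e^{-\xi_{t/\lambda}}-1)$ converge to those of $-sX_t$. Replacing $t_l$ by $t_l/\lambda$ in \eqref{eq-mixed}, and using \eqref{eq-ratio} and bounded convergence, we find that \eqref{eq-mixed} converges to \eqref{eq-mom} with $f_k(x)=\widehat w_k(-sx)$. Hence
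\[
\cum^u(Z_1^u,\dots,Z_n^u)\longrightarrow\int\prod_{k=1}^n\widehat w_k(-sx_k)\,\kappa_n(dx).
\]
By \eqref{eq-pos}, \eqref{eq-D} and dominated convergence in $s$,
\[
0\leq\int\check b(s)\int\prod_{k=1}^n\widehat w_k(-sx_k)\,\kappa_n(dx)\,ds=E_w\int b\Big(-\sum_{k=1}^nx_kz_k\Big)\,\kappa_n(dx).
\]
Translating and rescaling, we may let each $w_k$ converge weakly to the point mass at $-J_k$. This gives $\int b(\sum_kx_kJ_k)\,\kappa_n(dx)\geq0$ for every non-negative $b\in C_c^\infty(\bR^d)$, as required.
\end{proof}

\section{The processes with infinitely divisible exponential functionals}\label{S4}

To apply Theorem~\ref{thm-key} we need small-time limits. We find them along record points of $u^{-\beta}|\Psi_\xi(u)|$, a version of the classical device of P\'olya peaks.

\begin{lemma}\label{lem-limit}
Let $\beta\in(0,2)$. Suppose that $\sigma_\xi^2>0$, or that $\int_{[-1,1]}|x|^p\,\nu_\xi(dx)=\infty$ for some $p>\beta$. Then $\xi$ has a small-time limit $X$ with $|\Psi_X(1)|=1$ and $|\Psi_X(s)|\leq|s|^\beta$ for $|s|\leq1$.
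\end{lemma}

\begin{proof}
The function $u^{-\beta}|\Psi_\xi(u)|$ is unbounded on $[1,\infty)$. This is clear if $\sigma_\xi^2>0$. Otherwise it follows from
\[
\int_{[-1,1]}|x|^p\,\nu_\xi(dx)\leq C\int_1^\infty\!\!\int_{[-1,1]}\frac{1-\cos ux}{u^{1+p}}\,\nu_\xi(dx)\,du\leq C\int_1^\infty\frac{|\Psi_\xi(u)|}{u^{1+p}}\,du .
\]
Let $\theta_j$ maximize this function on $[1,j]$, and put $\lambda_j=|\Psi_\xi(\theta_j)|$. Both sequences tend to infinity, and
\[
|\Psi_\xi(\theta_js)|/\lambda_j\leq|s|^\beta+C/\lambda_j,\qquad|s|\leq1 .
\]
Hence the variables $\theta_j\xi_{1/\lambda_j}$ are tight. Any subsequential limit is infinitely divisible, and its exponent is the corresponding limit of $\Psi_\xi(\theta_js)/\lambda_j$.
\end{proof}

\subsubsection*{Real-valued integrators}

\begin{theorem}\label{thm-one}
Let $\xi$ drift to $+\infty$ and satisfy one of the following conditions:
\begin{enumerate}
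\item[(a)] $\sigma_\xi^2>0$, or $\int_{[-1,1]}|x|^p\,\nu_\xi(dx)=\infty$ for some $p>1$;
\item[(b)] $\xi$ has finite variation and non-zero drift.
\end{enumerate}
Then every law in $R_\xi$ is infinitely divisible if and only if $\xi$ has no positive jumps. If $\xi$ has positive jumps, there is a real-valued symmetric compound Poisson process $\eta$ for which $V_{\xi,\eta}$ is not infinitely divisible.
\end{theorem}

\begin{proof}
In view of Example~\ref{ex-sn}, it suffices to show that the conclusion of Theorem~\ref{thm-key} with $d=1$ fails for some small-time limit.

(a) Take $X$ from Lemma~\ref{lem-limit} with $\beta>1$, and let $\rho=\law(X_T)$, so that $\widehat\rho=1/(1-\Psi_X)$. By \eqref{eq-mom}, the image of $\kappa_2$ under $(x_1,x_2)\mapsto x_1-x_2$ has Fourier transform
\[
\widehat\rho(s)+\widehat\rho(-s)-\widehat\rho(s)\widehat\rho(-s)=1-\Big|\frac{\Psi_X(s)}{1-\Psi_X(s)}\Big|^2 .
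\]
This is $1-O(|s|^{2\beta})=1-o(s^2)$ as $s\to0$. A characteristic function with this behaviour is identically $1$, whereas $\Psi_X(1)\neq0$. So the image is not a non-negative measure.

(b) Let $\gamma\neq0$ be the drift. Since $\xi_t/t\to\gamma$ as $t\downarrow0$ \cite[Theorem 43.20]{Sato}, the process $X_t=\gamma t$ is a small-time limit. The image of $\kappa_3$ under $x\mapsto(x_1+x_2+x_3)/\gamma$ is concentrated on $[0,\infty)$. Its Laplace transform at $r>0$ is the third cumulant of $\int_0^Te^{-rt}\,dt$. The $m$th moment of this variable is $m!/\prod_{k=1}^m(1+kr)$, so the third cumulant equals
\[
\frac{2(1-r)}{(1+r)^3(1+2r)(1+3r)} .
\]
This is negative for $r>1$.
\end{proof}

\subsubsection*{Vector-valued integrators}

If $\eta$ may have any dimension, Theorem~\ref{thm-key} applies to the measures $\kappa_n$ themselves. The next lemma shows that they can never all be non-negative.

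\begin{lemma}\label{lem-neg}
Let $X$ be a real-valued L\'evy process which is not identically zero. Then $\kappa_n$ fails to be non-negative for some $n$. If neither $X$ nor $-X$ is a subordinator, this happens for $n=2$.
\end{lemma}

\begin{proof}
Suppose first that neither $X$ nor $-X$ is a subordinator, and that $\kappa_2\geq0$. The law $\rho=\law(X_T)$ charges $(0,\infty)$, and its support is unbounded below. Choose $I=[a,a']\subset(0,\infty)$ with $q:=\rho(I)>0$, and put $\omega(y)=\rho(I-y)$. For bounded measurable $f\geq0$, formula \eqref{eq-mom} turns $\cum(\ell(\one_I),\ell(f))\geq0$ into
\begin{equation}\label{eq-two}
\int_\bR\int_I\big(f(y)-f(y+x)\big)\,\rho(dx)\,\rho(dy)\leq\int_\bR f(y)\,\omega(y)\,\rho(dy).
\end{equation}
Choose $y_0$ such that $\omega\leq q/4$ on $(-\infty,y_0]$ and $\rho((y_0-a,y_0])>0$. Define
\[
\Omega(y)=\frac4{qa}\int_y^\infty\rho\big([a-t,\,a'+a-t]\big)\,dt,\qquad f(y)=\one_{(-\infty,y_0]}(y)\,e^{\Omega(y)} .
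\]
The function $\Omega$ is bounded. For $t\in[y,y+a]$ the interval in its definition contains $I-y$. Hence $\Omega(y)-\Omega(y+x)\geq4\omega(y)/q$ for $x\in I$, and for $y\leq y_0$ we get
\[
\int_I\big(f(y)-f(y+x)\big)\,\rho(dx)\geq qf(y)\big(1-e^{-4\omega(y)/q}\big)\geq f(y)\,\omega(y).
\]
For $y\in(y_0-a,y_0]$ the left-hand side equals $qf(y)$, which is strictly larger than $f(y)\omega(y)$. For $y>y_0$ both sides vanish. This contradicts \eqref{eq-two}.

By reflection, it remains to consider a subordinator $X$. Suppose that $\kappa_n\geq0$ for all $n$. Fix $a>0$ and let $\tau=\inf\{t:X_t>a\}$, which lies in $(0,\infty)$ almost surely. Then $\ell(\one_{[0,a]})=\min\{T,\tau\}$ and $\ell(\one_{(a,\infty)})=(T-\tau)^+$. For $(s,v)$ near $(0,0)$, the joint moment generating function of these two variables is
\[
F(s,v)=F_0(s)+\frac{F_1(s)}{1-v},\qquad F_1(s)=Ee^{(s-1)\tau},\qquad F_0(s)=\frac{1-F_1(s)}{1-s}.
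\]
All Taylor coefficients of $\log F$ at the origin are non-negative, being cumulants up to positive factors. With $G=F_0/(F_0+F_1)$ we have
\[
\log F(s,v)=\log\big(F_0(s)+F_1(s)\big)+\sum_{m\geq1}\frac{1-G(s)^m}{m}\,v^m .
\]
So, for every $m$, all Taylor coefficients of $G^m$ except the constant term are non-positive.

If $G$ is not constant, write $G(s)=c_0+\sum_{l\geq k}c_ls^l$ with $k\geq1$ and $c_k\neq0$; here $c_0=P(T\leq\tau)>0$. The coefficient of $s^{2k}$ in $G^m$ is
\[
\binom m2c_0^{m-2}c_k^2+mc_0^{m-1}c_{2k},
\]
which is positive for large $m$. Hence $G$ is constant, that is, $F_0=cF_1$ for some $c>0$. This gives $F_1(s)=1/(1+c(1-s))$, so $\tau$ is exponentially distributed.

As $P(\tau>t)\leq P(X_t\leq a)\leq P(\tau\geq t)$, it follows that $P(X_2\leq a)=P(X_1\leq a)^2$, and this holds for every $a>0$. Thus the sum and the maximum of two independent copies of $X_1$ have the same law. This forces $X_1=0$ almost surely, a contradiction.
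\end{proof}

We call $\xi$ a \emph{driftless process of index zero} if it has finite variation, its drift is $0$, and $\int_{[-1,1]}|x|^p\,\nu_\xi(dx)<\infty$ for every $p>0$.

\begin{theorem}\label{thm-all}
Let $\xi$ be a L\'evy process drifting to $+\infty$ which is not a driftless process of index zero. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ has no positive jumps.
\item[(ii)] $V_{\xi,\eta}$ is selfdecomposable for every $d$ and every $\bR^d$-valued L\'evy process $\eta$ for which it converges.
\item[(iii)] $V_{\xi,\eta}$ is infinitely divisible for every $d$ and every symmetric compound Poisson process $\eta$ in $\bR^d$ with finite second moment.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Example~\ref{ex-sn}, and (ii)$\Rightarrow$(iii) is clear. Assume (iii), and suppose that $\xi$ has positive jumps. Either Lemma~\ref{lem-limit} applies with some $\beta>0$, or $\xi$ has finite variation and non-zero drift. In both cases $\xi$ has a small-time limit $X$. Apply Theorem~\ref{thm-key} with $d=n$ and with $J_1,\dots,J_n$ the standard basis of $\bR^n$. It gives $\kappa_n\geq0$ for every $n$, which contradicts Lemma~\ref{lem-neg}.
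\end{proof}

The proof shows that $d=2$ suffices whenever $\xi$ has a small-time limit which is not monotone. This covers, for instance, the normal inverse Gaussian processes.

Compound Poisson processes are driftless of index zero, and for them the conclusions of Theorems~\ref{thm-one} and~\ref{thm-all} can fail. Besides the Poisson process treated in \cite{KMS,LS}, there is the following family, in which $\xi$ may jump in both directions.

\begin{example}\label{ex-cp}
Let $\zeta$ be a L\'evy process without positive jumps which drifts to $+\infty$. Let $T_1<T_2<\dots$ be the points of an independent Poisson process, and let $\xi$ be a compound Poisson process with jump distribution $\law(\zeta_{T_1})$. Then $\xi$ has positive jumps and drifts to $+\infty$. Denote by $B_0,B_1,\dots$ the increments of $\eta$ between successive jump times of $\xi$, starting from time $0$. They are i.i.d.\ and independent of the jump sizes. Taking $\zeta$ and $(T_n)$ independent of them, we have
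\[
\law(V_{\xi,\eta})=\law\Big(B_0+\sum_{n\geq1}e^{-\zeta_{T_n}}B_n\Big).
\]
The series is $V_{\zeta,\widetilde\eta}$ for the compound Poisson process $\widetilde\eta$ which jumps by $B_n$ at time $T_n$. It is therefore selfdecomposable by Example~\ref{ex-sn}. The independent summand $B_0$ is the value of $\eta$ at an independent exponential time, and so is infinitely divisible. Hence $V_{\xi,\eta}$ is infinitely divisible for every $\eta$ for which it converges, in every dimension.

If $\zeta$ is a Brownian motion with positive drift, the jumps of $\xi$ have an asymmetric Laplace distribution. By Theorem~\ref{thm-one}, adding to this $\xi$ an arbitrarily small drift of either sign, or an arbitrarily small Gaussian part, produces a range which contains a law that is not infinitely divisible.
\end{example}

\begin{remark}
Three questions remain open here. First, we have not determined which driftless processes of index zero have only infinitely divisible exponential functionals. Secondly, we do not know whether $d=1$ suffices in Theorem~\ref{thm-all} when neither (a) nor (b) of Theorem~\ref{thm-one} holds. Thirdly, the integrators in Section~\ref{S3} are symmetric, so Theorem~\ref{thm-one}, unlike Theorem~\ref{thm-sd}, gives no converse for the smaller range $R_\xi^+$.
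\end{remark}

\end{document}
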